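# A Short Proof of the Graph Isomorphism Completeness of Polytope Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kaibel and Schwartz that combinatorial isomorphism of polytopes, given by their vertex-facet incidences, is graph isomorphism complete, already for simple and for simplicial polytopes. The reduction cuts off some vertices of a product of two simplices. The graph is recovered by counting, for each facet, the facets disjoint from it. We also obtain their companion results on graphs of polytopes, geometric isomorphism, stacked polytopes, and bounded dimension.

**MSC:** 52B05, 05C60, 52B11, 68R10

## 1. Introduction

**Combinatorial isomorphism of polytopes.** Two convex polytopes are *combinatorially isomorphic* if there are bijections between their vertices and between their facets that preserve incidence and non-incidence. The *polytope isomorphism problem* asks whether this is the case for two polytopes given by their vertex-facet incidence matrices.

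A $d$-polytope is *simple* if every vertex lies on exactly $d$ facets. The duals of simple polytopes are the *simplicial* ones. We use only elementary polytope theory, for which see [8].

**Graph isomorphism and reductions.** All graphs are finite and nonempty, without loops or multiple edges. A decision problem is *graph isomorphism hard* if graph isomorphism has a Karp (polynomial time many-one) reduction to it. It is *graph isomorphism complete* if there is also such a reduction in the opposite direction.

**Earlier work.** Kaibel and Schwartz [3, Theorem 2] showed that the polytope isomorphism problem is graph isomorphism complete, also when restricted to simple or to simplicial polytopes. They truncate a simplex in two rounds. They then recover the input from the graph of the resulting polytope by repeatedly contracting cliques, while keeping track of four colors of edges. We know of no other proof of this theorem.

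Akutsu [1] encoded graphs in point sets up to congruence. Doignon [2] and Liu and Cai [4] encoded them in 0/1-polytopes. These constructions supply vertex coordinates rather than vertex-facet incidences, and in general they give neither simple nor simplicial polytopes.

**The approach.** The idea of storing information by cutting off vertices is taken from [3]. We change both the starting polytope and the way the information is read.

The vertices of a product of two simplices are arranged like the entries of a matrix. Hence a single round of cuts stores the node-edge incidence matrix of a graph. To read it, we only ask which facets are disjoint. The answer is a subdivision of the input graph with one clique added, much like the familiar gadget for chordal graphs [5], and node degrees suffice to decode it.

**Overview.** Section 2 begins with the complete proof of the main theorem (Theorem 1). Nothing after that proof is needed for it. The rest of the section derives the other hardness results of [3] (Theorems 2–4). Section 3 gives a brief treatment of the polynomial time result of [3] for bounded dimension (Theorem 5).

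## 2. Hardness in Arbitrary Dimension

Let $p$ be a vertex of a simple $d$-polytope, where $d\ge3$. To *cut off* $p$ is to intersect the polytope with a closed halfspace that excludes $p$ and has all other vertices in its interior. This replaces $p$ by $d$ new vertices, one on each edge at $p$, which span one new facet. Each new vertex lies on the new facet and on the $d-1$ old facets containing its edge, so the polytope stays simple. Since any two facets through $p$ share an edge at $p$, we have the following rule.

> $(*)$ The new facet meets exactly those old facets that contained $p$. Two old facets meet after the cut if and only if they met before.

For a polytope $P$, let $D(P)$ be the graph whose nodes are the facets of $P$, two of them being adjacent if they are disjoint.

**The construction.** Let $G=(V,E)$ be a graph with $n$ nodes, $m$ edges, and minimum degree at least three. Define

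$$
P(G)=\Big\{(x,y)\in\mathbb R^V_{\ge0}\times\mathbb R^E_{\ge0}\ :\ \sum_{v\in V}x_v=\sum_{e\in E}y_e=3,\quad x_v+y_e\le5\ \text{ whenever } v\in e\Big\}.
$$

Without the inequalities $x_v+y_e\le 5$, this is a product $\Pi$ of two simplices, which is a simple polytope of dimension $d=n+m-2$. Its facets are $F_v=\{x_v=0\}$ for $v\in V$ and $F_e=\{y_e=0\}$ for $e\in E$. For every pair $(v,e)\in V\times E$ it has a vertex $p_{v,e}$, given by $x_v=y_e=3$, which lies on all facets except $F_v$ and $F_e$. As $n,m\ge3$, any two facets of $\Pi$ meet.

The function $x_v+y_e$ equals $6$ at $p_{v,e}$ and is at most $3$ at all other vertices of $\Pi$. Thus the inequality $x_v+y_e\le5$ cuts off $p_{v,e}$. The cuts do not touch each other, because $x_v+y_e\ge5$ forces $x_v,y_e\ge2$, which a point of $\Pi$ satisfies for at most one pair $(v,e)$.

So $P(G)$ is a simple polytope. Besides the $F_v$ and $F_e$, it has one facet $C_{v,e}$ for each of the $2m$ pairs with $v\in e$.

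**Remark 1.** The vertices of $P(G)$ are the points $p_{v,e}$ with $v\notin e$, and the points $\frac23p_{v,e}+\frac13q$ with $v\in e$ and $q$ a neighbor of $p_{v,e}$ in $\Pi$. Substituting them into the inequalities gives the vertex-facet incidences in polynomial time.

**Proposition 1.** *For graphs $G$ and $H$ of minimum degree at least three, the following are equivalent.*

1. *$G$ and $H$ are isomorphic.*
2. *$P(G)$ and $P(H)$ differ by a permutation of coordinates.*
3. *$P(G)$ and $P(H)$ are combinatorially isomorphic.*
4. *$D(P(G))$ and $D(P(H))$ are isomorphic.*

*Proof.* The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ are immediate from the definitions. For $4\Rightarrow1$ we recover $G$ from the unlabeled graph $D(P(G))$.

By $(*)$, the $F$'s meet pairwise, the $C$'s are pairwise disjoint, and $C_{v,e}$ meets every $F$ except $F_v$ and $F_e$. Hence $D(P(G))$ consists of a clique on the $C$'s together with one path

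$$
F_v\ \text{—}\ C_{v,e}\ \text{—}\ F_e\ \text{—}\ C_{w,e}\ \text{—}\ F_w
$$

for each edge $e=\{v,w\}$ of $G$. The nodes $F_e$, $F_v$, and $C_{v,e}$ therefore have degrees $2$, $\deg_G(v)$, and $2m+1$, respectively, and

$$
2<\deg_G(v)<2m+1 .
$$

So the $F_e$ are the nodes of minimum degree, the $C_{v,e}$ are those of maximum degree, and the $F_v$ are the rest. Finally, $v\in e$ if and only if $F_v$ and $F_e$ have a common neighbor. This determines $G$. ∎

**Theorem 1** (Kaibel and Schwartz). *The polytope isomorphism problem is graph isomorphism complete. So are its restrictions to simple polytopes and to simplicial polytopes.*

*Proof.* Given two graphs, add to each of them three nodes, joined to each other and to all old nodes. This only adds three isolated nodes to the complements, so it does not affect whether the graphs are isomorphic. Both now have minimum degree at least three, and Remark 1 and Proposition 1 give a Karp reduction to the problem for simple polytopes. Transposing the incidence matrices passes to the duals and gives a reduction to the problem for simplicial polytopes.

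Conversely, given a polytope, form the bipartite graph of its vertex-facet incidences, and attach a pendant triangle to every node representing a vertex. There are no other triangles, so this graph determines the incidences, including which side represents the vertices. This is a Karp reduction to graph isomorphism. ∎

**Graphs of polytopes.** If two facets of a simple polytope $P$ meet, they meet in a face of codimension two. Therefore the graph of the dual polytope $P^\star$ is the complement of $D(P)$.

**Theorem 2.** *Graph isomorphism remains graph isomorphism complete for the graphs of simple polytopes, and for the graphs of simplicial polytopes.*

*Proof.* The simplicial case is the equivalence $1\Leftrightarrow4$ of Proposition 1. For the simple case, we recover $G$ from the graph of $P(G)$. This graph is $d$-regular and is computable in polynomial time.

The graph of $\Pi$ has node set $V\times E$. Its maximal cliques are the *rows* $\{v\}\times E$ and the *columns* $V\times\{e\}$, all of size less than $d$. Each cut replaces a node by a $d$-clique whose members take over one of its edges each. No node outside such a clique is adjacent to two of its members, and each member has only one neighbor outside. Hence these are the only $d$-cliques in the graph of $P(G)$.

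Contract them and mark the resulting nodes. We obtain the graph of $\Pi$ with the pairs $v\in e$ marked. Columns carry two marks and rows at least three, so rows can be told from columns. The marks then form the node-edge incidence matrix of $G$. ∎

**Geometric isomorphism.** Congruent polytopes are affinely isomorphic, affinely isomorphic ones are projectively isomorphic, and projectively isomorphic ones are combinatorially isomorphic.

**Theorem 3.** *Deciding congruence, affine isomorphism, or projective isomorphism of polytopes is graph isomorphism hard. This holds for polytopes given by vertices or by inequalities, and also within the simple and within the simplicial polytopes.*

*Proof.* Each of the three relations lies between statements 2 and 3 of Proposition 1, and we have listed both the vertices and the inequalities of $P(G)$. This settles the simple case.

For the simplicial case, take the polar of $P(G)$ within its affine hull, with respect to the relative interior point given by $x_v=3/n$ and $y_e=3/m$ for all $v$ and $e$. Polarity exchanges the two descriptions in polynomial time, and it commutes with the coordinate permutations induced by graph isomorphisms. So the same argument applies. ∎

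**Stacked polytopes.** A polytope is *stacked* if its dual arises from a simplex by successively cutting off vertices. It is observed in [3] that hardness persists for this class. Our polytopes do not belong to it, but counting disjoint facets also decodes the original construction of [3], with no need to contract cliques.

**Theorem 4.** *The polytope isomorphism problem for stacked polytopes is graph isomorphism complete. So is the isomorphism problem for their graphs.*

*Proof.* After adding four isolated nodes, we may assume that $G=(V,E)$ has $n\ge4$ nodes, one of them isolated. Let $m=|E|$.

Take a simplex with facets $A_v$, $v\in V$. For each $v$, cut off the vertex opposite to $A_v$, creating a facet $B_v$. Then, for each ordered pair $(v,w)$ with $\{v,w\}\in E$, cut off the vertex that lies on $B_v$ and on all $A_u$ with $u\ne v,w$, creating a facet $C_{v,w}$.

The resulting polytope $S(G)$ has $2(n+m)$ facets, and its dual is stacked. By the description of a cut given above, its incidences are computable in polynomial time, and its combinatorial type depends only on the isomorphism type of $G$. It remains to recover $G$ from $D(S(G))$.

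By $(*)$, the neighbors of $A_v$ are $B_v$ and the facets $C_{v,w},C_{w,v}$ with $\{v,w\}\in E$. The facet $B_v$ meets only $n-1$ of the $A$'s and $\deg(v)$ of the $C$'s, while $C_{v,w}$ meets only $n-1$ other facets. As $\deg(v)\le\min\{n-2,m\}$, the degrees of $A_v$, $B_v$, and $C_{v,w}$ are

$$
1+2\deg(v)<n+m,\qquad n+2m-\deg(v)\ge n+m,\qquad n+2m\ge n+m .
$$

So the $A_v$ are exactly the nodes adjacent to fewer than half of all nodes. Two of them, $A_v$ and $A_w$, have a common neighbor if and only if $\{v,w\}\in E$. ∎

## 3. Polynomiality in Bounded Dimension

In this section, $n$ and $m$ denote the numbers of vertices and facets of a polytope. Kaibel and Schwartz [3, Theorem 4] test $d$-polytopes for isomorphism in time $O(d^2\,2^{d^2}\min\{n,m\}^{d^2/2})$, using barycentric subdivisions.

The argument below rests on the same standard principle, that an isomorphism is determined by the image of one flag (see [6]). It uses the traversal technique that Weinberg [7] applied to planar graphs. We claim no new idea here, but the direct formulation is short and gives a better bound, since $2d-2\le d^2/2$. For $d\le2$ it suffices to compare the numbers of vertices.

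**Theorem 5.** *For $d\ge3$, two $d$-polytopes with $n$ vertices and $m$ facets each can be tested for combinatorial isomorphism in time $O(d\cdot\min\{n,m\}^{2d-2})$.*

*Proof.* Dualizing if necessary, assume $n\le m$. A *flag* is a chain of faces $F_0\subset\dots\subset F_{d-1}$ with $\dim F_i=i$. For each $i$, a flag has exactly one *$i$-neighbor*, that is, one flag differing from it precisely in $F_i$.

Any two flags are connected by a sequence of neighbors. Indeed, the flags with a given $F_0$ correspond to the flags of a vertex figure, so they are connected by induction on the dimension. Passing to the $0$-neighbor moves $F_0$ along the edge $F_1$, and the graph of a polytope is connected.

Run breadth-first search from a flag $\Phi$ of $P$, always inspecting neighbors in the order $i=0,\dots,d-1$. Number the vertices and the facets in order of first appearance, and let $M(P,\Phi)$ be the incidence matrix in this numbering.

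An isomorphism $P\to Q$ taking $\Phi$ to $\Psi$ carries one search to the other, so $M(P,\Phi)=M(Q,\Psi)$. Conversely, polytopes with equal incidence matrices are isomorphic. It therefore suffices to fix $\Phi$ and try all flags $\Psi$ of $Q$.

Each polytope has at most $z=12n^{d-2}$ flags. For $d=3$, there are four flags per edge and fewer than $3n$ edges. For $d>3$, apply induction to the $n$ vertex figures, each of which has fewer than $n$ vertices. In particular, $m\le z$, and there are $O(dz)$ faces.

The smallest face containing a given set of vertices is the intersection of the facets containing that set, and is found in time $O(nm)$. The faces covering a face $F$ are the minimal ones among those obtained in this way from $F$ and one further vertex. Storing faces as 0/1-vectors in a trie, we thus build the face lattice in time $O(n^2m)$ per face.

Listing the flags and finding neighbors by pairwise comparison takes time $O(dz^2)$. Each of the at most $z+1$ matrices takes time $O(dz+nm)$. The total is $O(dn^2z^2)=O(dn^{2d-2})$. ∎

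## 4. Conclusions

The graph isomorphism completeness of polytope isomorphism follows from one round of cuts in a product of two simplices and a comparison of three degrees. Because the polytope is written down explicitly, with vertex coordinates in $\{0,1,2,3\}$, the same reduction covers the geometric isomorphism problems.

The dimension of $P(G)$ grows with $G$, and its face lattice has exponential size. The construction therefore does not settle the questions raised in [3] about polytopes given by their full face lattices, or about the graphs of polytopes of fixed dimension.
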